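\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{algo}[thm]{Algorithm}
\newcommand{\GF}{\mathrm{GF}}
\newcommand{\sgn}{\operatorname{sgn}}

\title{Exact Covers via Low-Degree Minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Exact Cover by $k$-Sets asks whether the $n$ vertices of a $k$-uniform hypergraph can be partitioned into edges.
We show that for every $k\le\log n$ it can be solved by a deterministic polynomial space algorithm in time
\[
2^{O\left(n\sqrt{k/\log n}\,\log^{3/2}(2\log n/k)\right)},
\]
up to a factor polynomial in the input size. The same holds for $k$-Dimensional Matching and for Set Cover with sets of size at most $k$.

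In particular, subexponential time and polynomial space suffice for all $k=o(\log n)$. The two were known together only for $k=o(\sqrt{\log n})$, and we improve the exponent of that algorithm as soon as $k=\omega(\log\log n)$. The proof is self-contained. It rests on a polynomial matrix which is a signed permutation at one point, is block diagonal at many others, and has large minors of low degree.
\end{abstract}

\section{Introduction}

In Exact Cover by $k$-Sets (X$k$C) we must partition the vertices of a $k$-uniform hypergraph into edges. The special case of a $k$-partite hypergraph is $k$-Dimensional Matching ($k$DM). Bj\"orklund \cite{B10} used determinants to solve $k$DM in $O^*(2^{n(k-2)/k})$ time and X$k$C in $O^*(c_k^n)$ time, where $c_3=1.496$ and $c_k$ tends to $2$. Both of his algorithms are randomized and use polynomial space. Since the recent refutations of the Exponential Time Hypothesis \cite{Cla26,Ope26}, both problems have been solved in subexponential time for fixed $k$. This paper concerns how the exponent grows with $k$, and how much space is needed when it does.

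Below, logarithms are binary, and both $O^*()$ and ``polynomial space'' refer to polynomials in the input size.

\begin{thm}\label{thm:main}
Consider a hypergraph on $n$ vertices whose edges have at most $k\le\log n$ vertices each. A deterministic polynomial space algorithm decides whether it has an exact cover, and computes the least number of edges in one, in time
\[
O^*\Bigl(2^{O\left(n\sqrt{k/\log n}\,\log^{3/2}(2\log n/k)\right)}\Bigr).
\]
The constants are independent of $k$. In particular the bound holds for X$k$C and $k$DM.
\end{thm}

We derive this from a counting algorithm for sparse hypergraphs.

\begin{thm}\label{thm:count}
Consider a hypergraph on $n$ vertices, with edges of any size, in which every vertex is in at most $\Delta$ edges, where $2\le\Delta\le n$. Put $\epsilon=\sqrt{\log\Delta/\log n}$. A deterministic polynomial space algorithm counts the exact covers of each cardinality in time $2^{O(\epsilon\log(2/\epsilon)n)}$.
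\end{thm}

The bound of Theorem~\ref{thm:main} is $2^{o(n)}$ whenever $k=o(\log n)$. One would like subexponential time for $k=O(\log n)$ and beyond. We do not achieve this, and Section~\ref{sec:limits} explains where the method stops.

\subsection{Previous Work}

Before 2026 the bounds for fixed $k$ were exponential, with a base tending to $2$ \cite{BH08,K09,B10}. The algorithm of Alman, Li and Pratt \cite{ALP26} is also of this kind. Three recent papers obtain subexponential time, and Table~\ref{tab:compare} compares them with ours. All three treat Set Cover with sets of size at most $k$, which contains X$k$C.

Koana, Kumabe and Nederlof \cite{KKN26} have the best previous polynomial space algorithm. It is subexponential for $k=o(\sqrt{\log n})$. Our exponent is asymptotically smaller than theirs whenever $k=\omega(\log\log n)$. For example, at $k=(\log n)^{1/4}$ the exponent drops from $n/(\log n)^{1/4-o(1)}$ to $n/(\log n)^{3/8-o(1)}$. For fixed $k$ their exponent is smaller than ours by a factor $\sqrt{\log\log n}$, so it remains the record there.

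Chen, Mao and Zhang \cite{CMZ26} reach time $2^{o(n)}$ for all $k=o(\log n)$, but not in polynomial space: they store a table indexed by all small vertex sets. Their main theorem gives an explicit subexponential rate for fixed $k$ only, and there we reduce the factor $(\log\log n)^2$ to $(\log\log n)^{3/2}$. Kundu, Panolan, Saurabh and Zehavi \cite{KPSZ26} treat fixed $k$, and also obtain bounds in terms of the solution size.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{|l|l|l|l|}
\hline
Algorithm & Range & $E$ & Polynomial space\\ \hline
\cite{KPSZ26} & fixed $k$ & $(\log\log n)^4/\sqrt{\log n}$ & not claimed\\ \hline
\cite{CMZ26} & fixed $k$ & $(\log\log n)^2/\sqrt{\log n}$ & not claimed\\ \hline
\cite{CMZ26} & $k=o(\log n)$ & $o(1)$ & not claimed\\ \hline
\cite{KKN26} & $k\le\frac13\sqrt{\log n}$ & $\frac{k}{\sqrt{\log n}}\log\frac{\sqrt{\log n}}{k}$ & yes\\ \hline
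here & $k\le\log n$ & $\sqrt{\frac{k}{\log n}}\log^{3/2}\frac{2\log n}{k}$ & yes\\ \hline
\end{tabular}
\caption{Deterministic algorithms running in time $O^*(2^{O(En)})$.}
\label{tab:compare}
\end{table}

We use none of these papers as a black box, but we owe them two ideas. The first is the rational interpolation method of OpenAI \cite{Ope26}, in the form presented in \cite[Section~2.3]{CMZ26}. One substitutes linear forms depending on a parameter, so that the problem falls apart at certain parameter values. The answer is then interpolated from Taylor expansions at those values, and concentration of measure keeps the degree low. Chen, Mao and Zhang saw that for covering problems this costs only a degree of order $n$, and the square root of $\log\Delta$ in Theorem~\ref{thm:count} is already present in their estimates. The second idea, found in all of \cite{CMZ26,KKN26,KPSZ26}, is to sparsify the input by applying a container argument to canonical partial solutions. Lemma~\ref{lem:sparse} is a weighted version of this argument that bounds the degree of every vertex.

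Our implementation of the first idea uses anticommuting variables. The degree bound then follows from the Cauchy--Binet formula, and the shared linear measurements of the interpolation method are not needed. The problem splits into two smaller problems of the same kind, so we can halve repeatedly instead of splitting into many parts at once. This gives the smaller logarithmic factor, and the recursion runs in polynomial space.

\section{Our Approach}

\subsection{Preliminaries}

A hypergraph $H=(V,E)$ has nonempty edges $e\subseteq V$. The \emph{degree} of a vertex is the number of edges containing it. A \emph{packing} $P$ is a set of pairwise disjoint edges, and $V(P)$ is their union. An \emph{exact cover} is a packing with $V(P)=V$.

We write $\binom n{\le q}=\sum_{j\le q}\binom nj$, and $\eta$ for the binary entropy function. For $0<x\le1/2$ we use the standard bounds $\binom n{\le xn}\le2^{\eta(x)n}$ and $\eta(x)=O(x\log(1/x))$. By concavity, $\eta(ix)\le i\,\eta(x)$ if $i\ge1$ and $ix\le1$.

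The submatrix of $\mathbf A$ with rows $Y$ and columns $W$ is $\mathbf A_{Y,W}$. The operation $\oplus$ on $\{0,1\}^Q$ is coordinatewise addition modulo two.

\subsection{Determinants and Anticommuting Variables}

Let $V$ be an ordered set of \emph{variables}. The exterior algebra on $V$ over a commutative ring is generated by symbols $x_v$, $v\in V$, subject to $x_v^2=0$ and $x_ux_v=-x_vx_u$. It has a basis of monomials $x_W$, $W\subseteq V$, each written in increasing order. We denote the coefficient of $x_W$ in $f$ by $[x_W]f$. For disjoint sets $U$ and $W$ we have $x_Ux_W=\sgn(U,W)x_{U\cup W}$, where the sign is easy to compute. An element is \emph{even} if all its monomials have even degree. Even elements commute with everything.

A linear substitution $y_u\mapsto\sum_v\mathbf B_{u,v}x_v$ defines a homomorphism of exterior algebras. It preserves evenness, and its effect on a monomial is
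\begin{equation}\label{eq:subst}
y_Y\mapsto\sum_{|W|=|Y|}\det(\mathbf B_{Y,W})\,x_W .
\end{equation}
We also need the Cauchy--Binet formula
\begin{equation}\label{eq:cb}
\det\bigl((\mathbf A\mathbf B)_{Y,W}\bigr)=\sum_{|Y'|=|Y|}\det(\mathbf A_{Y,Y'})\det(\mathbf B_{Y',W}).
\end{equation}

The following problem is general enough to be closed under our recursion.

\begin{definition}
An \emph{$(n,\Delta,s)$-product} over a field consists of a set $V$ of $n$ variables and even \emph{factors} $f_1,\dots,f_z$ with \emph{scopes} $S_1,\dots,S_z\subseteq V$. The factor $f_i$ involves only variables of $S_i$, every scope has size at most $s$, and every variable is in at most $\Delta$ scopes. The \emph{value} of the product is $[x_V]f_1\cdots f_z$.
\end{definition}

Factors are never written out. They are accessed by \emph{queries}, each returning one coefficient. Small products are handled by divide and conquer in the manner of Gurevich and Shelah \cite{GS87}.

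\begin{lem}\label{lem:dc}
The value of a product with $w$ variables and $z$ factors can be computed in polynomial space with $9^w(2z)^{O(\log(w+2))}$ operations and queries. The same bound holds for finding a cheapest packing with a prescribed union of size $w$ among $z$ edges with integer costs.
\end{lem}

\begin{proof}
We compute $[x_W]f_l\cdots f_r$ recursively. For $W=\emptyset$ this is the product of the constant terms. Otherwise, every distribution of $W$ over the factors has a first index $c$ at which more than half of $W$ has been used. Hence
\[
[x_W]f_l\cdots f_r=\sum_{c=l}^r\ \sum_{W_1,W_2,W_3}\pm\,
\bigl([x_{W_1}]f_l\cdots f_{c-1}\bigr)\bigl([x_{W_2}]f_c\bigr)\bigl([x_{W_3}]f_{c+1}\cdots f_r\bigr).
\]
The inner sum is over the partitions of $W$ with $|W_1|\le|W|/2<|W_1|+|W_2|$, and the sign is that of $x_{W_1}x_{W_2}x_{W_3}$ relative to $x_W$. There are at most $z3^{|W|}$ terms, each with two recursive calls on at most $|W|/2$ variables. The bound follows, since $3^{w+w/2+\cdots}\le9^w$.

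For packings, let each edge offer either itself at its cost or the empty set at no cost, and replace sums and products by minima and sums.
\end{proof}

\subsection{A Matrix with Low-Degree Minors}

Fix an integer $Q\ge1$, a prime $p>Q$ and a finite set $J$. A \emph{cell} is a triple $(j,d,a)\in J\times\{0,1\}^Q\times\{0,1\}^Q$. We call $a$ its \emph{address}. The $2^Q$ cells with given $j$ and $d$ form a \emph{block}.

\begin{lem}\label{lem:matrix}
There is a matrix $\mathbf A$ over $\GF(p)[T]$, with rows and columns indexed by the cells and with easily computed entries of degree at most $3Q$, that has the following properties.
\begin{enumerate}
\item[(i)] Entries between different blocks are zero.
\item[(ii)] At $T=0$, row $(j,d,a)$ has a single nonzero entry. It is $\pm1$ and lies in column $(j,d,a\oplus d)$.
\item[(iii)] For $1\le t\le Q$, an entry between cells whose addresses differ in coordinate $t$ is divisible by $T-t$.
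\item[(iv)] If there are at most $Kn$ cells, where $K>1$, then every $n\times n$ minor has degree at most $3n\sqrt{2Q\ln K}$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $\theta_t=1-T/t$ and
\[
U_t=\begin{pmatrix}1&\theta_t\\0&1\end{pmatrix},\qquad
L_t=\begin{pmatrix}1&0\\-\theta_t&1\end{pmatrix},
\]
with rows and columns indexed by $0,1$. Let $\mathbf U$ and $\mathbf L$ be block diagonal, given on block $(j,d)$ by the Kronecker products $\bigotimes_tU_t^{d_t}$ and $\bigotimes_tL_t^{d_t}$. Set $\mathbf A=\mathbf U\mathbf L\mathbf U$, so that block $(j,d)$ of $\mathbf A$ is $\bigotimes_t(U_tL_tU_t)^{d_t}$. The matrix $U_tL_tU_t$ equals $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ at $T=0$, and it is the identity at $T=t$. This proves (i)--(iii) and the bound on the entries.

For (iv), define the \emph{height} of a cell $u=(j,d,a)$ by $h(u)=\sum_td_t(a_t-\frac12)$, and let $h(Y)=\sum_{u\in Y}h(u)$. A nonzero entry $\mathbf U_{u,u'}$ is the product of $\theta_t$ over the coordinates in which the address goes from $0$ to $1$, and no coordinate goes the other way. Its degree is therefore $h(u')-h(u)$. So every nonzero term in the expansion of $\det(\mathbf U_{Y,Y'})$ has degree $h(Y')-h(Y)$. For $\mathbf L$ the degree is $h(Y)-h(Y')$.

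It remains to bound the height of a set $Y$ of $n$ cells. For real $\xi$, the average of $e^{\xi h(u)}$ over a block is at most $\cosh(\xi/2)^Q\le e^{\xi^2Q/8}$. Since the cells of $Y$ are distinct, convexity gives
\[
e^{\xi h(Y)/n}\le\frac1n\sum_{u\in Y}e^{\xi h(u)}\le\frac1n\sum_{\text{all }u}e^{\xi h(u)}\le Ke^{\xi^2Q/8}.
\]
Taking $\xi=\pm\sqrt{8\ln K/Q}$ yields $|h(Y)|\le n\sqrt{Q\ln K/2}$. Thus the $n\times n$ minors of $\mathbf U$ and $\mathbf L$ have degree at most $n\sqrt{2Q\ln K}$, and (iv) follows from Eq.~\ref{eq:cb}.
\end{proof}

Note that a product of $n$ entries of $\mathbf A$ can have degree of order $nQ$. It is cancellation in the determinant that brings this down to order $n\sqrt{Q\ln K}$.

\subsection{Halving a Product}

If we divide the factors into two sets, the value of a product becomes a sum over all $2^n$ ways of dividing the variables between the two sets. The next lemma replaces this sum by a few sums over small Hamming balls.

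\begin{lem}\label{lem:half}
Consider an $(n,\Delta,s)$-product over $\GF(p)$ with $z$ factors, where $n\ge100$ and $\Delta\ge2$. Let $Q\ge1$ be an integer with
\[
2^Q\le s,\qquad 2^Qs\le n,\qquad 3Qn<p,\qquad
q:=\Bigl\lfloor11n\sqrt{\log\Delta/Q}\Bigr\rfloor\le n/8 .
\]
Then its value can be computed from the values of at most $2Q(3Qn+1)\binom n{\le q}$ new products. Each of them is an $(n',\Delta,2^Qs)$-product with $n'\le3n/4$ and at most $3\Delta n$ factors.

The new products are processed one at a time, in polynomial space and with polynomial time per product. A query to one of their factors can be answered in polynomial space, with $2^{2^Qs}$ times a polynomial number of operations and queries to the original factors. All polynomials are in $n,\Delta,z$ and $\log p$.
\end{lem}

\begin{proof}
\emph{Addresses for the factors.}
Pack the factors into bins by first fit, so that the scope sizes in each bin sum to at most $s$. All bins but one are more than half full, so there are at most $2\Delta n/s+1$ of them. Add empty bins until their number is a multiple $G2^Q$ of $2^Q$. Then
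\[
G2^Q\le2\Delta n/s+2^Q\le3\Delta n/s .
\]
Name the bins $(g,a)$ with $1\le g\le G$ and $a\in\{0,1\}^Q$. A factor in bin $(g,a)$ has \emph{group} $g$ and address $a$. An \emph{incidence} is a pair $(i,v)$ with $v\in S_i$, and it belongs to the bin of $f_i$.

\emph{Addresses for the variables.}
We give each variable $v$ in turn an address $b(v)\in\{0,1\}^Q$, which its incidences inherit. An address is forbidden for $v$ in two cases:
\begin{itemize}
\item at least $\frac87n/2^Q$ variables already have it;
\item in some bin containing an incidence of $v$, at least $16\Delta s/2^Q$ incidences already have it.
\end{itemize}
The first rule forbids at most $\frac78 2^Q$ addresses. The second forbids at most $2^Q/(16\Delta)$ addresses for each of at most $\Delta$ bins. So some address is allowed, and we choose the first one.

In the end, every bin has fewer than $16\Delta s/2^Q+\Delta$ incidences of any one address, and hence at most $\mu=\lfloor17\Delta s/2^Q\rfloor$. Moreover, for $1\le t\le Q$ and $c\in\{0,1\}$, the set $V_{t,c}=\{v:b(v)_t=c\}$ satisfies
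\begin{equation}\label{eq:balance}
|V_{t,c}|\le\tfrac47n+2^{Q-1}\le\tfrac47n+\tfrac12\sqrt n\le\tfrac58n .
\end{equation}

\emph{The substitution.}
Apply Lemma~\ref{lem:matrix} with $J=\{1,\dots,G\}\times\{1,\dots,\mu\}$. There are $G\mu4^Q\le51\Delta^2n$ cells, and $\ln(51\Delta^2)\le6\log\Delta$. Thus the $n\times n$ minors of $\mathbf A$ have degree at most
\begin{equation}\label{eq:degree}
3n\sqrt{12Q\log\Delta}<11n\sqrt{Q\log\Delta}<Q(q+1).
\end{equation}
To the $r$th incidence of address $b$ in bin $(g,a)$ we assign the \emph{entry} cell $((g,r),a\oplus b,a)$ and the \emph{exit} cell $((g,r),a\oplus b,b)$. Distinct incidences have distinct entries and distinct exits.

Define a constant matrix $\mathbf R$, with rows indexed by cells and columns by $V$, as follows. If the incidence $(i,v)$ has entry $u$ and exit $u'$, let $\mathbf R_{u',v}=\mathbf A(0)_{u,u'}$, which is $\pm1$. All other elements of $\mathbf R$ are zero. Put $\mathbf B=\mathbf A\mathbf R$. Properties (i)--(iii) give:
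\begin{enumerate}
\item[(a)] If $u$ is the entry of $(i,v)$, then row $u$ of $\mathbf B(0)$ is the unit vector at $v$.
\item[(b)] If $u=((g,r),d,a)$, then $\mathbf B_{u,v}=0$ unless $v$ is in the scope of some factor of group $g$.
\item[(c)] If $u$ has address $a$ and $b(v)_t\ne a_t$, then $T-t$ divides $\mathbf B_{u,v}$.
\end{enumerate}

Introduce an anticommuting symbol $y_u$ for every cell. Let $\hat f_i$ be $f_i$ with each $x_v$ replaced by the symbol of the entry of $(i,v)$. Let $\tilde f_i$ be the image of $\hat f_i$ under $y_u\mapsto\sum_v\mathbf B_{u,v}x_v$, and define
\[
F(T)=[x_V]\tilde f_1\cdots\tilde f_z
=\sum_{|Y|=n}\bigl([y_Y]\hat f_1\cdots\hat f_z\bigr)\det(\mathbf B_{Y,V}).
\]
The second equality is Eq.~\ref{eq:subst}. By (a), $F(0)$ is the value we seek. By Eqs.~\ref{eq:cb} and~\ref{eq:degree}, $\deg F<Q(q+1)$. By the Chinese remainder theorem it is therefore enough to find $F$ modulo $(T-t)^{q+1}$ for $t=1,\dots,Q$.

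\emph{The sums over balls.}
Fix $t$. For $c\in\{0,1\}$, let $P_c$ be the product of those $\tilde f_i$ whose address has $t$th coordinate $c$. The factors are even and may be reordered, so
\begin{equation}\label{eq:split}
F=\sum_{W\subseteq V}\sgn(W,V\setminus W)\,\bigl([x_W]P_0\bigr)\bigl([x_{V\setminus W}]P_1\bigr).
\end{equation}
By Eq.~\ref{eq:subst}, $[x_W]P_0$ is a linear combination of minors $\det(\mathbf B_{Y,W})$ in which all cells of $Y$ have $t$th address coordinate $0$. By (c), each column of such a minor that lies in $W\setminus V_{t,0}$ is divisible by $T-t$. In the same way, $[x_{V\setminus W}]P_1$ receives a factor $T-t$ for each element of $V_{t,0}\setminus W$. So the term of $W$ is divisible by $(T-t)^{|W\triangle V_{t,0}|}$.

Let $F_t$ be the sum of those terms of Eq.~\ref{eq:split} for which $|W\triangle V_{t,0}|\le q$. We have shown that
\[
F\equiv F_t\pmod{(T-t)^{q+1}}.
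\]
The entries of $\mathbf B$ have degree at most $3Q$, so $\deg F_t\le3Qn$. We recover $F_t$ by interpolation from its values at $T=0,1,\dots,3Qn$. In total this asks for at most $2Q(3Qn+1)\binom n{\le q}$ field elements, each of the form $[x_W]P_0$ or $[x_{V\setminus W}]P_1$ evaluated at a point $T=\tau$.

\emph{The new products.}
Consider $[x_W]P_0$ at $T=\tau$; the other case is symmetric. By Eq.~\ref{eq:balance}, $|W|\le\frac58n+q\le\frac34n$. Set $x_v=0$ for $v\notin W$. For each group $g$, multiply the factors of $P_0$ from that group into one even factor $f'_g$. By (b), its scope can be taken to be the intersection of $W$ with the union of all scopes in group $g$. This has size at most $2^Qs$, and every variable is in at most $\Delta$ of the new scopes. So we have a product of the stated kind, with $G\le3\Delta n$ factors and value $[x_W]P_0$.

Finally, let $I$ be the set of indices of the factors merged into $f'_g$. For $X\subseteq W$,
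\[
[x_X]f'_g=\sum_{|Y|=|X|}\Bigl([y_Y]\prod_{i\in I}\hat f_i\Bigr)\det\bigl(\mathbf B(\tau)_{Y,X}\bigr).
\]
Here $Y$ ranges over sets of entry cells of these factors, and there are at most $2^Qs$ such cells. Different factors use disjoint sets of cells, so the coefficient in parentheses is, up to sign, a product of one coefficient of each $f_i$, $i\in I$. Summing the terms one at a time answers the query within the stated bounds.
\end{proof}

\section{Hypergraphs of Bounded Degree}

We first evaluate sparse products by repeated halving, and then encode exact covers as such products.

\begin{prop}\label{prop:product}
Let $2\le\Delta\le N$ and $\epsilon=\sqrt{\log\Delta/\log N}$. Let $p$ be a prime with $N\log N<p\le N^{O(1)}$. Consider an $(N,\Delta,\sqrt N)$-product over $\GF(p)$ with at most $N^2$ factors, whose queries take polynomial time. Its value can be computed deterministically in polynomial space and time $2^{O(\epsilon\log(2/\epsilon)N)}$.
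\end{prop}

\subsection{The Algorithm}

If $\epsilon$ exceeds a sufficiently small absolute constant, Lemma~\ref{lem:dc} already gives the bound. We therefore assume that $\epsilon$ is small. Then $N$ is large, because $\log N\ge\epsilon^{-2}$. Put
\[
Q_i=\Bigl\lfloor\frac{\log N}{8i^2}\Bigr\rfloor,\qquad s_1=\sqrt N,\qquad s_{i+1}=2^{Q_i}s_i .
\]

\begin{algo}\label{alg:product}
The input product has depth $1$. An $(n,\Delta,s_i)$-product at depth $i$ is evaluated as follows.
\begin{enumerate}
\item If $n\le\epsilon N$, use Lemma~\ref{lem:dc}.
\item Otherwise apply Lemma~\ref{lem:half} with $Q=Q_i$, and evaluate the new products recursively at depth $i+1$.
\end{enumerate}
\end{algo}

We check that step 2 is legitimate. A product at depth $i$ has $n\le(3/4)^{i-1}N$, so step 2 occurs only for $i<L:=1+\log_{4/3}(1/\epsilon)$. For these $i$ we have $\log N/(8i^2)\ge1/(8\epsilon^2L^2)\ge1$. Hence $Q_i\ge1$ and $Q_i\ge\log N/(16i^2)$, which gives
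\[
q\le44\,i\,\epsilon\,n\le n/8 .
\]
Since $\sum_i i^{-2}<2$, all $s_i$ are at most $N^{3/4}$. Therefore
\[
2^{Q_i}\le N^{1/8}\le s_i
\quad\text{and}\quad
2^{Q_i}s_i\le N^{3/4}\le N/\sqrt{\log N}\le\epsilon N<n .
\]
Finally $n\ge100$ and $3Q_in\le N\log N<p$. So all hypotheses of Lemma~\ref{lem:half} hold.

\subsection{Runtime Analysis}

A product at depth $i$ gives rise to at most
\[
N^2\,2^{\eta(44i\epsilon)(3/4)^{i-1}N}\le N^2\,2^{i(3/4)^{i-1}\eta(44\epsilon)N}
\]
new products. As $\sum_{i\ge1}i(3/4)^{i-1}=16$, the recursion tree has at most $N^{O(L)}2^{16\eta(44\epsilon)N}$ nodes.

Every product has at most $3N^2$ factors, so a leaf takes $9^{\epsilon N}2^{O(\log^2N)}$ operations and queries. A query is passed up through at most $L$ levels, and each level multiplies its cost by at most $2^{N^{3/4}}N^{O(1)}$. Since $L=O(\log\log N)$ and $\epsilon N\ge N/\sqrt{\log N}$, a leaf costs $2^{O(\epsilon N)}$ in all. The total time is thus $2^{O(\epsilon\log(2/\epsilon)N)}$. Each level of the recursion, and each level of a query, uses polynomial space. This proves Proposition~\ref{prop:product}.

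\begin{proof}[Proof of Theorem~\ref{thm:count}]
We remove the signs by doubling the variables, a device familiar from extensor-coding \cite{BDH18}. Give each vertex $v$ two consecutive variables, so that $N=2n$, and let $\zeta_v$ be their product. The elements $\zeta_v$ commute and satisfy $\zeta_v^2=0$, and $\prod_v\zeta_v$ is the monomial of all the variables.

Suppose first that all edges have size at most $\sqrt{n/2}$. For a scalar $\lambda$, take the factors
\[
f_e=1+\lambda\prod_{v\in e}\zeta_v,\qquad e\in E .
\]
They form an $(N,\Delta,\sqrt N)$-product with value $\sum_jC_j\lambda^j$, where $C_j$ is the number of exact covers with $j$ edges. We evaluate it at $\lambda=0,\dots,n$ by Proposition~\ref{prop:product} and interpolate, which gives every $C_j$ modulo $p$. We do this for the first $n$ primes above $N\log N$. These primes are polynomially bounded, and their product exceeds $n^n\ge\Delta^n\ge C_j$. So the residues determine the $C_j$.

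In general, there are at most $\Delta\sqrt{2n}$ larger edges, and a packing contains at most $\sqrt{2n}$ of them. We try each of the $2^{O(\sqrt n\log n)}$ packings $P$ of larger edges. For each one we keep the factors $f_e$ of the small edges disjoint from $V(P)$, and add a factor $\zeta_v$ for every $v\in V(P)$. This product counts the ways of completing $P$ with small edges, and we add up the results. The extra time is within the stated bound.
\end{proof}

\section{Exact Cover by $k$-Sets}

The degrees in an instance of X$k$C can be of order $n^{k-1}$, far too large for Theorem~\ref{thm:count}. We reduce them while preserving one smallest exact cover.

Delete repeated edges, number the remaining ones $e_1,\dots,e_m$, and give $e_i$ the cost $2^m+2^{i-1}$. Distinct packings then have distinct costs, and a packing with fewer edges is cheaper. As in \cite{CMZ26,KKN26,KPSZ26}, call a packing $P$ \emph{canonical} if it is the cheapest packing with union $V(P)$.

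A canonical packing is determined by its union. Every subset $P'$ of a canonical packing $P$ is canonical, because a cheaper packing with union $V(P')$ could replace $P'$ in $P$.

\begin{lem}\label{lem:sparse}
Let $A\ge8$ be an integer, let $\alpha=1/A$, and suppose that all edges of $H$ have size at most $k\le\alpha n$. In time $2^{O(\alpha\log(1/\alpha)n)}(2m)^{O(\log n)}$ and polynomial space, we can list at most $2^{\eta(3\alpha)n}$ subsets of $E$ such that
\begin{enumerate}
\item[(i)] each of them has maximum degree at most $(2A)^k$, and
\item[(ii)] if $H$ has an exact cover, one of them contains a smallest exact cover.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\mathcal C$ be the family of canonical packings $P$ with $|V(P)|\le3\alpha n$. For a set $D$ of edges, define
\[
Z(D)=\sum_{P\in\mathcal C,\ P\supseteq D}\alpha^{|V(P)|}.
\]
Distinct members of $\mathcal C$ have distinct unions, so $Z(\emptyset)\le(1+\alpha)^n$. For $D\in\mathcal C$, the term $P=D$ shows that $Z(D)\ge\alpha^{|V(D)|}$. For every $D\in\mathcal C$ we list
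\[
E_D=\bigl\{e\in E:\ Z(D\cup\{e\})\ge(\alpha/2)^{|e|}Z(D)\bigr\}.
\]
Note that $D\subseteq E_D$.

A packing has at most one edge through a given vertex $v$. Hence $\sum_{e\ni v}Z(D\cup\{e\})\le Z(D)$, and at most $(2/\alpha)^k$ edges through $v$ belong to $E_D$. This proves (i).

For (ii), let $S$ be the canonical exact cover. Start with $D=\emptyset$, and as long as some $e\in S$ lies outside $E_D$, add $e$ to $D$. We claim that throughout this process
\[
D\in\mathcal C
\qquad\text{and}\qquad
Z(D)\le(\alpha/2)^{|V(D)|}(1+\alpha)^n .
\]
This holds at the start. Whenever it holds, comparison with $Z(D)\ge\alpha^{|V(D)|}$ gives $|V(D)|\le n\log(1+\alpha)\le2\alpha n$. The next set $D\cup\{e\}$ is canonical, being a subset of $S$, and it covers at most $2\alpha n+k\le3\alpha n$ vertices. So it belongs to $\mathcal C$. The bound on $Z$ is maintained because $e\notin E_D$ and $e$ is disjoint from $V(D)$. The process must stop, and then $S\subseteq E_D$.

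To enumerate $\mathcal C$, we run through the vertex sets of size at most $3\alpha n$ and find the cheapest packing with that union, if there is one, by Lemma~\ref{lem:dc}. For each $D\in\mathcal C$, a second such enumeration computes $Z(D)$ and all the $Z(D\cup\{e\})$. These are rational numbers of polynomial length, and no list of packings is stored. The time is at most $2^{2\eta(3\alpha)n}9^{3\alpha n}(2m)^{O(\log n)}$.
\end{proof}

\subsection{The Algorithm}

Put $\kappa=k/\log n$. There are at most $(n+1)^k$ distinct edges, so $(2m)^{O(\log n)}=2^{O(\log^3n)}$. If $\kappa$ exceeds a sufficiently small absolute constant, Lemma~\ref{lem:dc} solves the instance in time $2^{O(n)}$, as Theorem~\ref{thm:main} requires. Otherwise we run the following.

\begin{algo}\label{alg:main}
Let $A=\lceil\kappa^{-1/2}\rceil$.
\begin{enumerate}
\item Generate the edge sets $E_D$ of Lemma~\ref{lem:sparse} one at a time.
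\item For each of them, count the exact covers of $(V,E_D)$ by cardinality, using Theorem~\ref{thm:count} with $\Delta=(2A)^k$.
\item Report the least cardinality with a nonzero count, or report that there is no exact cover if all counts are zero.
\end{enumerate}
\end{algo}

Every cover that is counted is an exact cover of $H$, and by Lemma~\ref{lem:sparse} a smallest one is among them. So the answer is correct.

\subsection{Runtime Analysis}

Since $\kappa$ is small and $\log n\ge1/\kappa$, we have $A\ge8$ and $n/A\ge n/(2\sqrt{\log n})\ge k$. Thus Lemma~\ref{lem:sparse} applies. Both its running time and the number of sets it lists are $2^{O(\sqrt\kappa\log(1/\kappa)n)}$. In step 2,
\[
\epsilon^2=\frac{\log\Delta}{\log n}=\kappa\log(2A)=\Theta\bigl(\kappa\log(1/\kappa)\bigr).
\]
In particular $\Delta\le n$, and each count takes time
\[
2^{O(\epsilon\log(2/\epsilon)n)}=2^{O(\sqrt\kappa\log^{3/2}(1/\kappa)n)}.
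\]
The product of these bounds is the one claimed, and only one set $E_D$ is held at any time. This proves Theorem~\ref{thm:main}.\qed

\medskip
Two related problems follow by standard reductions. The second was previously treated for fixed $k$, deterministically, in \cite{KPSZ26}.

\begin{cor}
The bounds of Theorem~\ref{thm:main} hold for finding the size of a smallest set cover when all sets have size at most $k\le\log n$.
\end{cor}

\begin{proof}
Add all nonempty subsets of the given sets. This enlarges the input by a factor of at most $2^k\le n$. A smallest exact cover of the new hypergraph has the size of a smallest cover in the old one.
\end{proof}

\begin{cor}
If $2\le k=o(\log r)$, a Monte Carlo algorithm decides whether a $k$-uniform hypergraph has $r$ pairwise disjoint edges in time $O^*(2^{o(rk)})$ and polynomial space.
\end{cor}

\begin{proof}
Put $u=rk$. By Theorem~\ref{thm:main}, instances with $N\ge u$ vertices are solved in time $O^*(2^{\delta N})$, for some $\delta=o(1)$ with $1/\log u\le\delta\le1/4$. Map the vertices independently at random to $N=\lceil u/\sqrt\delta\rceil$ new vertices. Keep the images of the edges that are mapped injectively, and add all singletons. A smallest exact cover of this hypergraph contains as many disjoint $k$-edges as possible, and disjoint images come from disjoint edges.

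The $u$ vertices of a fixed solution are mapped injectively with probability at least $e^{-u^2/N}\ge e^{-\sqrt\delta u}$. So $O(e^{\sqrt\delta u})$ trials suffice, and the total time is $O^*(2^{O(\sqrt\delta u)})$.
\end{proof}

\subsection{Larger Edges}\label{sec:limits}

For X$k$C with polynomially many edges and $k=\omega(\log n)$, trying all $m^{n/k}$ choices of edges is already subexponential. The remaining case is $k=\Theta(\log n)$. There Theorem~\ref{thm:main} gives, for every $\delta>0$, time $O^*((1+\delta)^n)$ in polynomial space when $k\le c(\delta)\log n$. It gives nothing new when $k$ is a large multiple of $\log n$. In particular, it does not settle the logarithmic Set Cover Conjecture of Krauthgamer and Trabelsi \cite{KT19}. Nor do we improve the explicit range $k\le0.0169\log n$ in which \cite{CMZ26} beat $2^n$ using randomness and exponential space.

The difficulty is that Lemma~\ref{lem:sparse} then leaves degrees larger than $n$, so a single bin may involve every variable. Such a bin contributes $n$ rows of $\mathbf B$ that form the identity matrix at $T=0$. Their determinant is a nonzero polynomial. If the bin has address $a$, property (c) makes this determinant divisible by
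\[
\prod_{t=1}^Q(T-t)^{|V_{t,1-a_t}|},
\]
which has degree about $Qn/2$ when the variables are split evenly. A bound on the minors can then give no radius below about $n/2$, and the balls are no longer small. This applies to every substitution with properties (a) and (c). It is a limit of the method, not a lower bound for the problem.

\end{document}
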